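\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf t}
\newcommand{\ba}{\mathbf a}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title[Degenerate dispersion laws in the plane]{Degenerate dispersion laws in the plane:\\ soft waves, collisions and plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37K10; Secondary 53A60, 14H42, 76B65}
\keywords{Three-wave resonance; degenerate dispersion law; extra invariant; Rossby waves; web; theta divisor}

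\begin{abstract}
A dispersion law is degenerate in the sense of Zakharov and Schulman if its three-wave resonances conserve a quantity other than momentum and energy. We solve their classification problem for the planar laws which are odd and analytic at zero wave vector and whose cubic term is not the cube of a linear form. Such a law is degenerate if and only if its graph is the theta divisor of a plane quartic, centred at a bitangent, or a limit of such surfaces. The degenerate laws with a given cubic term form an affine space of dimension nine. One extra invariant forces exactly two, and one of them is always an explicit function of the direction of the group velocity. As an application, the Rossby law is, up to normalization and its cubic limit, the only degenerate law of the form $p\,f(p^2+q^2)$ with $f'(0)\neq0$. Laws which are singular at the origin, or whose cubic term is a cube, are not classified.
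\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem of Zakharov and Schulman}
Let $\omega(k)$, $k=(p,q)$, be the dispersion law of a wave system in the plane. We take $\omega$ odd, as it is for a real scalar field. The resonant triples of waves then form the three-dimensional variety
\begin{equation}\label{eq:M}
M:\qquad k_1+k_2+k_3=0,\qquad \Omega:=\omega(k_1)+\omega(k_2)+\omega(k_3)=0 .
\end{equation}
An \emph{invariant} at a point of $M$ is a triple $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ of holomorphic germs such that
\[
\varphi_1(k_1)+\varphi_2(k_2)+\varphi_3(k_3)=0\qquad\text{on $M$ near this point.}
\]
The linear combinations of $p$, $q$, $\omega$ and of constant triples are the \emph{trivial} invariants. All others are \emph{extra} invariants, and a law which has one is \emph{degenerate}. An extra invariant is the density of an additional conservation law of the wave kinetic equation. Zakharov and Schulman \cite{ZS80,ZS88} introduced the notion in their test for integrability, and it led them to the following question.

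\begin{problem}\label{prob}
Describe all degenerate dispersion laws in the plane.
\end{problem}

We solve it for the laws which are holomorphic near $k=0$ and whose cubic term is not the cube of a linear form (and so is not zero). The linear term of $\omega$ drops out of \eqref{eq:M}. The cubic term has a simple linear factor, so after a complex linear change of $k$ and the removal of the linear term,
\begin{equation}\label{eq:normal}
\omega=pq^2+\alpha p^3+(\text{terms of odd degree}\ge5).
\end{equation}
For such a germ, ``degenerate'' means that extra invariants exist at points of $M$ arbitrarily close to the origin. The invariants need not extend to $k=0$, and the three functions $\varphi_l$ need not be related.

\subsection{What was known}
\emph{Infinitely many invariants.} Zakharov and Schulman found the family
\[
p=\xi_1-\xi_2,\qquad q=a(\xi_1)-a(\xi_2),\qquad \omega=b(\xi_1)-b(\xi_2),
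\]
with arbitrary functions $a,b$. It contains the law of the Kadomtsev--Petviashvili~I equation. Systems with infinitely many invariants were studied further in \cite{BF94}.

\emph{Rossby waves.} This family does not exhaust the problem. After the discovery of an extra invariant for limiting cases of Rossby waves \cite{BNZ}, Balk \cite{Balk} showed that
\begin{equation}\label{eq:balk}
\arctan\frac{q-\sqrt3\,p}{p^2+q^2}-\arctan\frac{q+\sqrt3\,p}{p^2+q^2}
\quad\text{is an invariant for}\quad \omega=\frac{p}{1+p^2+q^2}.
\end{equation}
For a second, even invariant of this law see \cite{BF98}.

\emph{Webs.} Balk and Ferapontov \cite{BF98} interpreted the invariants as abelian relations of a web of three families of curves on $M$. Blaschke and Walberer \cite{BW} had shown that a skew web of this kind has at most five independent relations, and that the webs with five relations come from the triangles on a cubic threefold. Their theorem applies to laws with \emph{two} extra invariants. It says nothing about laws with only one, which is what Problem~\ref{prob} assumes, and it does not tell which cubic threefolds give laws that are regular at the origin. We know of no earlier classification in the class \eqref{eq:normal}.

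\subsection{Results}
For $\bt=(\alpha_0,\alpha_1,\alpha_2,\beta,\gamma_2,\gamma_3,\gamma_4,\delta_2,\delta_3,c)\in\C^{10}$ put
\begin{equation}\label{eq:QG}
\begin{aligned}
Q&:=x^2+\alpha_0+\alpha_1z+\alpha_2z^2+\beta xz,\\
G&:=z+\gamma_2z^2+\gamma_3z^3+\gamma_4z^4+x(\delta_2z^2+\delta_3z^3),\qquad F:=Q^2-c^2G .
\end{aligned}
\end{equation}
For generic $\bt$ the quartic $\Gamma=\{F=0\}$ is smooth, and the line $z=0$ touches it at the two points $A_\pm=(\pm s,0)$, $s^2=-\alpha_0$. The formula
\begin{equation}\label{eq:abel}
(p,q,\omega)=-c\,\Bigl(\int_{A_+}^{P_1}+\int_{A_-}^{P_2}\Bigr)\frac{(1,x,z)\,dx}{F_z},\qquad P_1,P_2\in\Gamma,
\end{equation}
parametrizes the theta divisor of $\Gamma$, one of Lie's surfaces of double translation \cite{ACSS}. Near the origin it is the graph of a function $\omega_\bt(p,q)$. The Taylor coefficients of $\omega_\bt$ are polynomials in $\bt$, and $\omega_\bt$ is defined and convergent for every $\bt\in\C^{10}$ (Proposition~\ref{prop:taylor}). We call these functions \emph{theta laws}. Let
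\[
\cK:=\{\,q^5,\ pq^4,\ p^2q^3,\ p^3q^2,\ p^5,\ q^7,\ pq^6,\ p^3q^4,\ pq^8\,\}.
\]

\begin{mainthm}[Classification]\label{thm:A}
For a law \eqref{eq:normal} the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\omega$ is degenerate;
\item[\textup{(ii)}] $\omega=\omega_\bt$ for some $\bt\in\C^{10}$;
\item[\textup{(iii)}] $\omega$ has exactly two linearly independent invariants modulo the trivial ones.
\end{enumerate}
The number $\alpha$ and the coefficients of the nine monomials of $\cK$ can be prescribed arbitrarily, and they determine the degenerate law uniquely.
\end{mainthm}

That the theta laws are degenerate is a consequence of Abel's theorem and fits into the theory of \cite{BW}. The main new statement is that there are no other degenerate laws. It leads to a test which contains no unknown functions.

\begin{mainthm}[The universal invariant]\label{thm:B}
Let $\omega$ be as in \eqref{eq:normal} and $\tau:=\partial_q\omega/\partial_p\omega$. Then $\omega$ is degenerate if and only if
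\begin{equation}\label{eq:test}
\tau(k_1)+\tau(k_2)+\tau(k_3)+3\alpha\,\tau(k_1)\tau(k_2)\tau(k_3)=0
\end{equation}
on $M$ near the origin. In this case $\log\frac{1+s\tau}{1-s\tau}$, where $s^2=3\alpha$, is an extra invariant if $\alpha\ne0$, and $\tau$ is one if $\alpha=0$.
\end{mainthm}

\begin{mainthm}[Uniqueness of the Rossby law]\label{thm:C}
Let $f$ be holomorphic near $0$ with $f'(0)\neq0$. The law $\omega=p\,f(p^2+q^2)$ is degenerate if and only if $f$ is a fractional linear function.
\end{mainthm}

\subsection{What is not proved}
Problem~\ref{prob} remains open outside the class \eqref{eq:normal}. In particular we do not treat laws which are singular at $k=0$, laws which are not odd, or laws whose cubic term is a cube. Nor do we claim that an extra invariant extends to an exact integral of a nonlinear wave equation.

\subsection{Methods and organization}
The plan of the proof is taken from Shi's work on Hirota's three-soliton condition \cite{Shi}. There an identity for triples of momenta is passed to the weighted leading part of the symbol \cite[Lemma~2.4]{Shi}. The remaining terms are recovered level by level from the kernel of the linearized identity \cite[Section~6]{Shi}, and necessary conditions come from letting momenta collide or tend to zero \cite[Sections~4 and~5]{Shi}. In our problem the identity contains unknown functions, so the passage to the limit needs a compactness statement. The finite linear system of Blaschke and Walberer provides it.

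Section~\ref{sec:prelim} derives this system and contracts every law \eqref{eq:normal} to the single model $pq^2$. Section~\ref{sec:theta} constructs the theta laws and their invariants. In Section~\ref{sec:kernel} one soft limit and one collision show that the linearized condition admits only the monomials of $\cK$. These are exactly the directions which the theta laws occupy, and the theorems follow in Section~\ref{sec:proofs}. No step uses a computer.

\subsection*{Conventions}
The index $l$ runs modulo three, and $\sum$ and $\prod$ without limits refer to it. The monomial $p^iq^j$ has \emph{bidegree} $(i,j)$ and \emph{weight} $3i+2j$. We regard $M$ as a hypersurface in the space $\{\sum k_l=0\}\cong\C^4$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The linear system}
Suppose that near a smooth point of $M$ the maps $k_l\colon M\to\C^2$ are submersions whose fibres are tangent to a frame $X_1,X_2,X_3$. Let $\varpi_l$ be the dual coframe and $\kappa_l:=d\varpi_l(X_{l+1},X_{l+2})$. The point is \emph{skew} if $\kappa_1\kappa_2\kappa_3\neq0$. The \emph{rank} at a point is the dimension of the space of invariants modulo constants.

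\begin{lemma}[\cite{BW}]\label{lem:system}
Near a skew point, the invariants modulo constants correspond bijectively to the solutions $\ba$ of a holomorphic linear system $d\ba=\mathsf A\ba$ of size five. If $\omega$ depends holomorphically on parameters, so does $\mathsf A$. The rank is at most five, and it is constant on every connected open set of skew points.
\end{lemma}
\begin{proof}
Since $X_l\varphi_l=0$ and $\sum d\varphi_l=0$, there are unique functions $a_l$ with $d\varphi_l=a_{l+1}\varpi_{l+1}-a_{l+2}\varpi_{l+2}$. Conversely, three functions $a_l$ define an invariant if and only if these forms are closed, that is, if the three forms $d(a_l\varpi_l)$ are equal to one form $\Xi$. Evaluation on $(X_{l+1},X_{l+2})$ gives
\[
\Xi=\sum\kappa_la_l\,\varpi_{l+1}\wedge\varpi_{l+2}.
\]
The other components of $d(a_l\varpi_l)=\Xi$ express $X_ja_l$, for $j\neq l$, as linear forms in $a_1,a_2,a_3$.

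Put $b_l:=X_la_l$. The equation $d\Xi=0$ says that $\sum\kappa_lb_l$ is a linear form in the $a_j$. For $j\ne l$ the function $X_jb_l=X_lX_ja_l+[X_j,X_l]a_l$ is a linear form in the $a_i$ and $b_i$. Applying $X_l$ to the relation for $\sum\kappa_lb_l$ and dividing by $\kappa_l$, we get the same for $X_lb_l$. So $\ba:=(a_1,a_2,a_3,b_1,b_2)$ satisfies a system of the stated form. This system contains the equations for $X_ja_l$, $j\ne l$, so each of its solutions gives an invariant.

In a coordinate ball let $U$ be the fundamental matrix obtained by integrating along the rays from the centre. A vector $\ba_0$ is the initial value of a solution if and only if
\begin{equation}\label{eq:flat}
(dU-\mathsf AU)\,\ba_0=0
\end{equation}
near the centre. Then \eqref{eq:flat} holds in the whole ball. Hence local solutions continue along all paths, and the rank is constant.
\end{proof}

\begin{remark}
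For real $\omega$ the same computation applies to $C^\infty$ invariants near a real skew point. It shows that they are analytic, so nothing is lost by working over $\C$.
\end{remark}

\subsection{The model}
Let $\omega_0:=pq^2$, with the resonance variety $M_0=\{\Omega_0=0\}$. An open part of $M_0$ is parametrized by
\begin{equation}\label{eq:param}
q_1+q_2+q_3=0,\qquad p_l=\lambda\,q_ld_l,\qquad d_l:=q_{l+1}-q_{l+2}.
\end{equation}
Here and below we use that a polynomial of degree four which is alternating in $q_1,q_2,q_3$ is divisible by $\sum q_l$. If $\varphi$ is an invariant at a point where $d\Omega\ne0$, then $\sum\varphi_l(k_l)=N\Omega$ near this point of $\C^4$. We call $N|_M$ the \emph{multiplier} of $\varphi$.

\begin{lemma}\label{lem:model}
A generic point of $M_0$ is skew. Modulo constants, the invariants there have the basis
\[
p,\qquad q,\qquad pq^2,\qquad p/q,\qquad p^3/q^2 ,
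\]
with the multipliers $0$, $0$, $1$, $1/(q_1q_2q_3)$ and $-9\lambda^2$.
\end{lemma}
\begin{proof}
Write $q_l=\mu\cos\theta_l$ with $\theta_l=\theta+2\pi l/3$. Then $p_l/q_l=\nu\sin\theta_l$ with $\nu=-\sqrt3\lambda\mu$. In the coordinates $(\theta,\log\mu,\log\nu)$ we may take $X_l=(1,T_l,-1/T_l)$, where $T_l=\tan\theta_l$. These fields are independent, since no three points of a hyperbola are collinear. Moreover
\[
[X_1,X_2]=(T_2^2-T_1^2)\bigl(0,1,-(T_1T_2)^{-2}\bigr),\qquad X_2-X_1=(T_2-T_1)\bigl(0,1,(T_1T_2)^{-1}\bigr).
\]
These two vectors are independent at a generic point, so $\kappa_3\ne0$ there. The same holds for $\kappa_1$ and $\kappa_2$.

With $e_2:=\sum q_lq_{l+1}$ we have $q_l^3+e_2q_l=q_1q_2q_3$. Hence $\sum p_l/q_l=\Omega_0/(q_1q_2q_3)$. On $M_0$ the sum $\sum p_l^3/q_l^2=\lambda^3\sum q_ld_l^3$ vanishes. Since $d_l^2=-3q_l^2-4e_2$, its differential in the variables $p_l$ is
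\[
\sum3\lambda^2d_l^2\,dp_l=-9\lambda^2\sum q_l^2\,dp_l .
\]
This gives the last multiplier. By Lemma~\ref{lem:system} there are no further invariants.
\end{proof}

We fix a skew point $m_0\in M_0$ with $\lambda\prod q_ld_l\ne0$. There $d\Omega_0\neq0$. For laws close to $\omega_0$ we identify the resonance varieties near $m_0$ with $M_0$, holomorphically in the parameters.

\subsection{Degeneration to the model}
For a law \eqref{eq:normal} put
\[
\omega^\eps(p,q):=\eps^{-7}\omega(\eps^3p,\eps^2q).
\]
Every monomial of $\omega$ other than $pq^2$ has weight larger than seven. So $\omega^\eps$ is holomorphic in $\eps$, and $\omega^0=\omega_0$.

\begin{lemma}[Degeneration]\label{lem:degeneration}
Let $\omega$ be as in \eqref{eq:normal}.
\begin{enumerate}
\item[\textup{(a)}] The germ $\Omega$ is irreducible. The rank has the same value $r$ at all skew points of $M$ near the origin, and $\omega$ is degenerate if and only if $r\ge4$.
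\item[\textup{(b)}] There is an $r$-dimensional space of invariants of $\omega_0$ at $m_0$, modulo constants, each element of which is the value at $\eps=0$ of a holomorphic family $\varphi^\eps$ of invariants of $\omega^\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The part of lowest weight of $\Omega$ is $\Omega_0=p_1q_2d_2-p_2q_1d_1$. It is linear in $p_1,p_2$ with coprime coefficients, hence irreducible, and so $\Omega$ is irreducible. Therefore the origin has arbitrarily small neighbourhoods in which the smooth points of $M$ form a connected manifold.

The scaling maps the points near $m_0$ of the resonance variety of $\omega^\eps$ to skew points of $M$ which tend to the origin. So the skew points are the complement of a proper analytic subset of that manifold, and they form a connected dense set. An extra invariant at any point remains an extra invariant at nearby skew points. Now apply Lemma~\ref{lem:system}.

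(b) For $\omega^\eps$, the conditions \eqref{eq:flat} are linear equations for $\ba_0$ with coefficients in $\C\{\eps\}$. By (a) they have $r$ independent solutions for every small $\eps\neq0$. Hence they have $r$ independent solutions over the field of fractions of $\C\{\eps\}$. The solutions in $\C\{\eps\}^5$ form a saturated submodule, that is, a direct summand, of rank $r$. The members of a basis therefore stay independent at $\eps=0$. Integration gives the families $\varphi^\eps$.
\end{proof}

\section{The theta laws}\label{sec:theta}

\subsection{Taylor coefficients}
We first replace \eqref{eq:abel} by a formula which makes sense for singular quartics. Fix a bidisc centred at $0$ which contains the three wave vectors of $m_0$, and let $(\sigma,Y)$ range over a larger one. For small $\bt$ let $z=z(x,y)$ be the solution of $G(x,z)=y^2$ close to $y^2$. Put $H(x,y):=Q(x,z)-cy$ and
\begin{equation}\label{eq:residue}
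(p,q,\omega):=\frac1{2\pi i}\oint_{|x|=1}dx\int_0^{Y+\sigma x}\frac{(1,x,z)}{G_z\,H}\,dy .
\end{equation}
For $\bt=0$ we have $z=y^2$, $H=x^2$ and $(p,q,\omega)=(\sigma,Y,\sigma Y^2)$. So for small $\bt$ formula \eqref{eq:residue} defines a function $\omega_\bt(p,q)$ on the fixed bidisc, holomorphic in $\bt$. Its agreement with \eqref{eq:abel} is Step~1 of the proof of Proposition~\ref{prop:five}.

We assign bidegrees to the parameters as in Table~\ref{tab}, and the bidegree $(2,-1)$ to $c$. The weights of all ten parameters are then positive.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
parameter & bidegree & its coefficient in $\omega_\bt$\\
\midrule
$\alpha_j$ \ ($j=0,1,2$) & $(2,\,2j-2)$ & $(2j-1)\,p^3q^{2j}/3$\\
$\beta$ & $(1,\,1)$ & $p^2q^3$\\
$\gamma_j$ \ ($j=2,3,4$) & $(0,\,2j-2)$ & $pq^{2j}/(2j-1)$\\
$\delta_j$ \ ($j=2,3$) & $(-1,\,2j-1)$ & $q^{2j+1}/(4j^2-1)$\\
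$c^2$ & $(4,\,-2)$ & $-p^5/20$\\
\bottomrule
\end{tabular}
\vspace{6pt}
\caption{The first variations of the theta laws at $\bt=0$.}\label{tab}
\end{table}

\begin{proposition}\label{prop:taylor}
\textup{(a)} The coefficient of $p^iq^j$ in $\omega_\bt$ is a polynomial in $\bt$ of bidegree $(i-1,j-2)$. The resulting series converges near $k=0$ for every $\bt\in\C^{10}$, and $\omega_\bt^\eps=\omega_{\eps\cdot\bt}$, where $\eps$ acts on the parameters through their weights.

\textup{(b)} The part of $\omega_\bt$ of degree at most three is $pq^2-\frac13\alpha_0p^3$.

\textup{(c)} The coefficients of $p^3$ and of the monomials of $\cK$ are polynomials in $\alpha_j,\beta,\gamma_j,\delta_j,c^2$ which define a bijection $\C^{10}\to\C^{10}$.
\end{proposition}
\begin{proof}
(a) For $(g,h)$ near $(1,1)$, rescale $x,y,z,\sigma,Y$ in \eqref{eq:residue} by the factors $h/g$, $h$, $h^2$, $g$, $h$. This gives
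\[
\omega_{\bt'}(p,q)=g^{-1}h^{-2}\,\omega_\bt(gp,hq),
\]
where $\bt'$ arises from $\bt$ by multiplying a parameter of bidegree $(a,b)$ by $g^ah^b$. So the Taylor coefficients are bihomogeneous, and they are polynomials because the weights are positive. For any $\bt$ the vector $\eps\cdot\bt$ is small when $\eps$ is small, which gives the convergence.

(b), (c) We first verify Table~\ref{tab}. At fixed $(p,q)$, the first variation of $\omega_\bt$ at $\bt=0$ is
\[
\operatorname*{Res}_{x=0}\int_0^{q+px}\delta\Bigl[\frac{z-q^2-2pqx}{G_zH}\Bigr]dy .
\]
For $\delta Q=x^iz^j$ this is minus the coefficient of $x^{3-i}$ in
\[
I(x):=\int_0^{q+px}(y^2-q^2-2pqx)\,y^{2j}\,dy .
\]
Since $I'(x)=p^3x^2(q+px)^{2j}-\frac{2pq}{2j+1}(q+px)^{2j+1}$, we obtain the first two rows. For $\delta G=x^iz^j$ we have $\delta z=-x^iy^{2j}$ and $\delta(1/G_z)=-jx^iy^{2j-2}$. The variation is then the coefficient of $x^{1-i}$ in
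\[
-\int_0^{q+px}\bigl[y^{2j}+jy^{2j-2}(y^2-q^2-2pqx)\bigr]dy ,
\]
which gives the next two rows. If only $c$ is different from zero, we expand $1/(x^2-cy)$ in powers of $c$ and find
\[
p=\sigma,\qquad q=Y+\tfrac12c\sigma^2,\qquad \omega=\sigma Y^2+c\sigma^3Y+\tfrac15c^2\sigma^5=pq^2-\tfrac1{20}c^2p^5 .
\]

The sum of the two entries of the bidegree is $0$ for $\alpha_0$, $1$ for $c$, and even and positive for the other parameters. This proves (b), and it shows that the coefficients of monomials of odd degree contain only even powers of $c$. The ten parameters of the table have distinct bidegrees. So the coefficient of each monomial in the last column is a nonzero multiple of the corresponding parameter plus a polynomial in parameters of smaller weight. Such a triangular map is bijective.
\end{proof}

\subsection{Invariants}

\begin{proposition}\label{prop:five}
Every theta law is odd, has rank five and satisfies \eqref{eq:test}.
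\end{proposition}
\begin{proof}
In Steps 1--3 we take $\bt$ small and generic, with $\alpha_0c\neq0$ and $\Gamma$ smooth. Smooth members exist, for instance $(x^2+\alpha_0)^2=c^2(z+\gamma_4z^4)$ with generic coefficients. Let $K$ be the canonical class of $\Gamma$, so that $2(A_++A_-)\sim K$.

\emph{Step 1: the theta divisor.} By Rouch\'e's theorem $H(x,Y+\sigma x)$ has two zeros $x_1,x_2$ in $|x|<1$. They give points $P_j=(x_j,z_j)$ of $\Gamma$, and $P_1+P_2=A_++A_-$ for $\sigma=Y=0$. At these points $G_zH_y=F_z/c$ and
\[
(H_x+\sigma H_y)\,dx_j=-H_y\,(dY+x_j\,d\sigma).
\]
Differentiating \eqref{eq:residue} and taking residues, we get
\begin{equation}\label{eq:diff}
d(p,q,\omega)=-c\sum_{j=1,2}\frac{(1,x_j,z_j)\,dx_j}{F_z(P_j)} .
\end{equation}
This proves \eqref{eq:abel}. The three differentials in it are a basis of $H^0(\Gamma,K)$.

Write $D(k):=P_1+P_2$. Since $\Gamma$ is not hyperelliptic, the Abel map $D\mapsto D-A_+-A_-$ embeds $\operatorname{Sym}^2\Gamma$ in the Jacobian. The involution $D\mapsto K-D$ corresponds to multiplication by $-1$. Hence $\omega_\bt$ is odd, and $D(k)+D(-k)\sim K$. By Proposition~\ref{prop:taylor} all theta laws are odd, so they have the form \eqref{eq:normal} with $3\alpha=-\alpha_0=s^2$.

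\emph{Step 2: two extra invariants.} Let $\eta$ be a differential on $\Gamma$ whose only poles are simple poles at $A_\pm$, with residues $\pm1$. Put $\psi(k):=\int^{P_1}\eta+\int^{P_2}\eta$. We use Abel's theorem for $\eta$: if the divisor of a section $\zeta$ of a fixed line bundle varies and avoids $A_\pm$, then the sum of the integrals of $\eta$ over this divisor equals $\log\bigl(\zeta(A_+)/\zeta(A_-)\bigr)$ up to a constant.

On $M$ we have
\[
\sum D(k_l)\sim3(A_++A_-)\sim K+A_++A_- .
\]
The sections of the last class are the differentials with at most simple poles at $A_\pm$. By the residue theorem the ratio $\zeta(A_+)/\zeta(A_-)$ is the same for all of them which do not vanish at $A_\pm$. So $\sum\psi(k_l)$ is locally constant on a dense open part of $M$. Since $M=-M$, the same holds for $\psi(-k)$.

On $\operatorname{Sym}^2\Gamma$ the forms $dp,dq,d\omega$ are holomorphic and independent. The form $d\psi$ has poles along the curves $A_\pm+\Gamma$, and $d(\psi(-k))$ has poles along their images under $D\mapsto K-D$. These are different curves, because $\Gamma$ has no pencil of degree two. Hence the five forms are independent, and the rank is five.

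\emph{Step 3: the even invariant.} By \eqref{eq:diff}, the identity $d\omega=\partial_p\omega\,dp+\partial_q\omega\,dq$ means that $P_1$ and $P_2$ lie on the line $z=\partial_p\omega+x\,\partial_q\omega$. This line cuts out the divisor $D(k)+D(-k)$. So Abel's theorem gives
\[
\psi(k)+\psi(-k)=\log\frac{\partial_p\omega+s\,\partial_q\omega}{\partial_p\omega-s\,\partial_q\omega}+\text{const}.
\]
Since $\Omega$ is irreducible, there is a constant $C$ such that $\Omega$ divides
\[
\prod(\partial_p\omega+s\,\partial_q\omega)(k_l)-C\prod(\partial_p\omega-s\,\partial_q\omega)(k_l).
\]
With $\Pi_\pm:=\prod(q_l\pm sp_l)$, the lowest homogeneous part of this function is $\Pi_+^2-C\,\Pi_-^2$. That of $\Omega$ is $(\Pi_+-\Pi_-)/2s$. Hence $C=1$, which is \eqref{eq:test}.

\emph{Step 4: all parameters.} Consider the two assertions that $dU=\mathsf AU$ near $m_0$ and that \eqref{eq:test} holds on $M$ near $m_0$. They express the vanishing of a family of holomorphic functions of $\bt$ on a small polydisc. For generic $\bt$ these functions vanish at $\eps\cdot\bt$ for all small $\eps$, by Steps~2 and~3. So they vanish at $\bt$, and therefore on the whole polydisc. For arbitrary $\bt$ we apply this to $\eps\cdot\bt$ and use Lemma~\ref{lem:degeneration}(a).
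\end{proof}

\section{The linearized condition}\label{sec:kernel}

\subsection{Statement}
A function on $M_0$ near $m_0$ is \emph{additive} if it has the form $\sum\chi_l(k_l)$ with holomorphic germs $\chi_l$.

\begin{proposition}[The kernel]\label{prop:kernel}
Let $\rho=p^iq^j$ be a monomial of odd degree $n=i+j\ge5$, and let $N$ be $1/(q_1q_2q_3)$ or $\lambda^2$. If $N\sum\rho(k_l)$ is additive, then $\rho\in\cK$.
\end{proposition}

The Euler fields $E_1=\sum p_l\partial_{p_l}$ and $E_2=\sum q_l\partial_{q_l}$ are tangent to $M_0$, and they preserve additivity. So if a finite sum of functions of distinct bidegrees is additive, then each summand is additive. The function $\lambda$ has bidegree $(1,-2)$.

\begin{lemma}\label{lem:additive}
Let $g$ be an additive rational function on $M_0$ which has bidegree $(a,b)$ and is invariant under cyclic permutations of the waves. Then $g=C\sum p_l^aq_l^b$ with a constant $C$.
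\end{lemma}
\begin{proof}
Let $g=\sum\chi_l(k_l)$. The triples $(E_1-a)\chi$ and $(E_2-b)\chi$ are invariants of $\omega_0$. By Lemma~\ref{lem:model} the commuting operators $E_1,E_2$ act diagonally on the invariants. After subtracting an invariant from $\chi$, we may therefore assume that both triples have bidegree $(a,b)$. Then
\[
\chi_l=p^aq^b\,(C_l+C_l'\log p+C_l''\log q).
\]
Insert \eqref{eq:param} with $\lambda$ fixed. The six linear forms $q_l,d_l$ are pairwise non-proportional. So their logarithms, together with $1$, are linearly independent over the rational functions. The terms with $\log d_l$ give $C_l'=0$, and then those with $\log q_l$ give $C_l''=0$. Finally we average over the cyclic permutations.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kernel}}
Put $S_{n,i}:=\sum q_l^nd_l^i$, so that $\sum\rho(k_l)=\lambda^iS_{n,i}$. By Lemma~\ref{lem:additive}, one of the following identities holds on the plane $\sum q_l=0$, according to the choice of $N$:
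\[
\textup{(I)}\quad S_{n,i}=C\,q_1q_2q_3\,S_{n-3,i},\qquad\qquad \textup{(II)}\quad S_{n,i}=C\,S_{n-2,i+2}.
\]
Let $u:=3n-i$ and $v:=3i-n$, so that $n=(3u+v)/8$ and $i=(u+3v)/8$.

\emph{Step 1: a soft wave.} Take $(q_1,q_2,q_3)=(2y,\,1-y,\,-1-y)$. For all $m\ge2$,
\[
S_{m,i}=2^i(2y)^m+(-1)^i\bigl[(1-y)^m(1+3y)^i+(-1)^m(1+y)^m(1-3y)^i\bigr].
\]
This is $2(-1)^i(3i-m)y+O(y^2)$ for odd $m$, and $2(-1)^i+O(y)$ for even $m$. Since $q_1q_2q_3=-2y+O(y^3)$, we get
\begin{equation}\label{eq:soft}
v=-2C\quad\text{in case (I)},\qquad\qquad v=C\,(v+8)\quad\text{in case (II)}.
\end{equation}

\emph{Step 2: a collision.} Take $(q_1,q_2,q_3)=(-2,\,1+y,\,1-y)$. Then
\begin{equation}\label{eq:coll}
S_{n,i}=(-2)^n(2y)^i+(1+y)^n(3-y)^i+(-1)^i(1-y)^n(3+y)^i,
\end{equation}
and
\[
(1+y)^n(3-y)^i=3^i\Bigl(1+\frac u3\,y+\frac{u^2-9n-i}{18}\,y^2+O(y^3)\Bigr).
\]
The same formulas hold for the other exponents which occur in (I) and (II). By \eqref{eq:soft}, identity (I) now reads $S_{n,i}=v\,(1-y^2)\,S_{n-3,i}$.

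\emph{Step 3: even $i\ge2$.} The constant terms give $v=1$ in case (I). In case (II) they give $C=1/9$, and \eqref{eq:soft} gives $v=1$ again. For $i=2$ this means $n=5$ and $\rho=p^2q^3$. For $i\ge4$ the first term of \eqref{eq:coll} does not affect the coefficient of $y^2$. That coefficient gives
\[
u^2=(u-9)^2+9\quad\text{in case (I)},\qquad\qquad u^2=(u-8)^2+16\quad\text{in case (II)}.
\]
In both cases $u=5$. Hence $n=2$, which is impossible.

\emph{Step 4: odd $i\ge3$.} The coefficient of $y$ gives $u=v(u-9)$ in case (I), and $u=9C(u-8)$ in case (II). In the second case we eliminate $C$ by \eqref{eq:soft}. Both cases lead to
\[
(u-9)(v-1)=9 .
\]
The factorizations of $9$ into negative integers give $n\le2$. The positive ones give $(n,i)=(5,5)$, $(5,3)$, $(7,3)$, that is, $\rho=p^5$, $p^3q^2$, $p^3q^4$.

\emph{Step 5: $i=0$.} In case (I) the constant terms give $2^n-2=n(2^{n-3}+2)$, which fails for $n\ge9$. In case (II) they give $2-2^n=18C$, so $C<0$. Then the equation $-n=C(8-n)$ of \eqref{eq:soft} forces $n<8$. Thus $\rho=q^5$ or $q^7$.

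\emph{Step 6: $i=1$.} In case (I) the coefficient of $y$ gives
\[
2^n-3n+1=(n-3)(2^{n-3}+3n-10),
\]
which fails for $n\ge11$. In case (II) it gives $3n-1-2^n=27(n-3)\,C$, so $C<0$. Then the equation $3-n=C(11-n)$ of \eqref{eq:soft} forces $n<11$. Thus $\rho=pq^4$, $pq^6$ or $pq^8$. \qed

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:A}}
By Proposition~\ref{prop:five}, (ii) implies (iii), and (iii) implies (i). The last statement of the theorem will follow from the equivalence of (i) and (ii) and from Proposition~\ref{prop:taylor}(c). It remains to show that a degenerate law $\omega$ is a theta law.

\emph{Step 1: comparison with a theta law.} By Propositions~\ref{prop:taylor} and~\ref{prop:five} there is a theta law $\tilde\omega$ with the same $\alpha$ as $\omega$ and the same coefficients of the monomials of $\cK$. Suppose that $\omega\ne\tilde\omega$. Then
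\[
\omega^\eps-\tilde\omega^\eps=\eps^w\rho+O(\eps^{w+1}),\qquad w\ge1 .
\]
Here $\rho\neq0$ is a linear combination of monomials of weight $7+w$. All of them have odd degree at least five, and none belongs to $\cK$.

\emph{Step 2: the first level at which the laws differ.} By Lemma~\ref{lem:degeneration} there is a holomorphic family $\varphi^\eps$ of invariants of $\omega^\eps$ such that $\varphi^0$ is an extra invariant of $\omega_0$. By Lemma~\ref{lem:model} the multiplier of $\varphi^0$ is
\[
N=N_0+\frac{N_1}{q_1q_2q_3}+N_2\lambda^2,
\]
with constants $N_0,N_1,N_2$ and $(N_1,N_2)\neq(0,0)$. Near $m_0$ in $\C^4$ the sum $\sum\varphi_l^\eps(k_l)$ is a holomorphic multiple of $\sum\omega^\eps(k_l)$. Restricting it to the resonance variety of $\tilde\omega^\eps$, we obtain
\begin{equation}\label{eq:level}
\sum\varphi_l^\eps(k_l)=\eps^w\,N\sum\rho(k_l)+O(\eps^{w+1}).
\end{equation}

Suppose that $\varphi^\eps=\eps^j\chi^\eps$ with $0\le j<w$ and $\chi^\eps$ holomorphic. Then \eqref{eq:level} shows that $\chi^0$ is an invariant of $\omega_0$. Since $\tilde\omega$ has rank five, Lemma~\ref{lem:degeneration}(b) extends $\chi^0$ to a family of invariants of $\tilde\omega^\eps$. Subtracting $\eps^j$ times this family from $\varphi^\eps$ preserves \eqref{eq:level} and raises $j$. After at most $w$ such subtractions the triple in \eqref{eq:level} has the form $\eps^w\chi^\eps$. The limit $\eps\to0$ then gives
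\[
N\sum\rho(k_l)=\sum\chi^0_l(k_l)\qquad\text{on }M_0 .
\]

\emph{Step 3: separation of the monomials.} The function $N_0\sum\rho(k_l)$ is additive. The contributions of $N_1$ and $N_2$ have the different weights $w+1$ and $w+5$. Within each of them, different monomials of $\rho$ give different bidegrees. Hence every monomial of $\rho$ satisfies the hypothesis of Proposition~\ref{prop:kernel}, and so belongs to $\cK$. This contradicts Step~1. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
A degenerate law satisfies \eqref{eq:test} by Theorem~\ref{thm:A} and Proposition~\ref{prop:five}. Conversely, \eqref{eq:test} says that the function named in the theorem is an invariant at generic points of $M$, for suitable branches of the logarithm. If this invariant were trivial, it would extend holomorphically to $k=0$. Then $\tau$ would have a limit at $k=0$ in the Riemann sphere. But along the line through $0$ and a generic point $(p,q)$, the function $\tau$ tends to $2pq/(q^2+3\alpha p^2)$, which depends on the line. \qed

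\subsection{Proof of Theorem~\ref{thm:C}}
We may assume $f(X)=X+f_2X^2+\cdots$. Then $\omega$ has the form \eqref{eq:normal} with $\alpha=1$. Let $\tilde\omega$ be the law which belongs to $\tilde f(X):=X/(1-f_2X)$.

The law $\tilde\omega$ is degenerate. For $f_2\neq0$ it is the Rossby law up to a scaling of $k$, a constant factor and a linear term, so \eqref{eq:balk} applies. For $f_2=0$ it is the theta law with $\alpha_0=-3$ and all other parameters zero.

Suppose that $\omega$ is degenerate and $f\neq\tilde f$. In the coordinates $\xi=\sqrt3\,p+q$, $\eta=\sqrt3\,p-q$, and after multiplication by a constant, both laws have the cubic term $\xi^3+\eta^3$. The lowest homogeneous part of their difference is a nonzero multiple of
\[
\rho=(\xi+\eta)(\xi^2-\xi\eta+\eta^2)^m,\qquad m\ge3 .
\]
By Theorem~\ref{thm:B} and the irreducibility of $\Omega$, each of the two laws satisfies an identity
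\[
\prod\partial_\xi\omega(k_l)-\prod\partial_\eta\omega(k_l)=W\,\Omega
\]
with $W$ holomorphic at the origin. With $a:=\xi_1\xi_2\xi_3$ and $b:=\eta_1\eta_2\eta_3$, the lowest parts of $\Omega$ and $W$ are $3(a+b)$ and $9(a-b)$. We subtract the two identities and take the part of degree $2m+4$. This shows that
\[
\sum\bigl[\xi_{l+1}^2\xi_{l+2}^2\,\partial_\xi\rho(k_l)-\eta_{l+1}^2\eta_{l+2}^2\,\partial_\eta\rho(k_l)\bigr]
\]
belongs to the ideal $(a,b)$. At the triple $(0,\eta)$, $(\xi,0)$, $(-\xi,-\eta)$ we have $a=b=0$. But there the sum equals $(1-m)(\xi^4\eta^{2m}-\eta^4\xi^{2m})$, which is not identically zero. Hence $f=\tilde f$. \qed

\section{Discussion: what remains}

Within the class \eqref{eq:normal}, degeneracy can be decided from \eqref{eq:test}, and a degenerate law is determined by its Taylor polynomial of degree nine. Besides the cubic forms and the Rossby law, the simplest example is $pq^2+Cp^5$, with the extra invariant $pq/(q^2+5Cp^4)$. The following cases of Problem~\ref{prob} are not covered.

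(1) \emph{The cubic term is a cube or zero.} Such a law cannot be contracted to $pq^2$. The limit $p^3$ has no skew points, so Lemma~\ref{lem:degeneration} is not available.

(2) \emph{Laws which are not odd.} Proposition~\ref{prop:kernel} fails in even degree. For example $\lambda^2\sum q_l^4=\sum p_l^2$ on $M_0$, so the perturbation $q^4$ passes the linearized test.

(3) \emph{Laws which are singular at the origin.} This class contains the family of Zakharov and Schulman. We do not know whether a skew web of rank four must have rank five in general. Theorem~\ref{thm:A} proves this for the webs of the laws \eqref{eq:normal}.

\end{document}
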